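\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Pion Nucleon Amplitudes at All Angles in the Resonance Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive dispersion relations and finite energy sum rules for $\pi N$ scattering on conics that join the forward and backward Regge regions. Assuming Mandelstam analyticity and Regge bounds, they give the real parts of the amplitudes at all angles, and hence of all partial waves, up to $W=1.98$~GeV in terms of convergent partial wave series for the imaginary parts. The corresponding limit of the Roy-Steiner equations is $1.38$~GeV. We also show that no family of algebraic curves, of any degree, can do the same at all energies.
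\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about excited nucleons rests on partial wave analyses of $\pi N$ scattering. The data alone do not fix the partial waves, and analyticity is needed to reduce the model dependence. Dispersion relations tie real parts to imaginary parts, and finite energy sum rules (FESR's) tie the resonances to the Regge exchanges~\cite{DHS}. Because a resonance has definite spin, these constraints are most useful when they apply to individual partial waves. This requires the amplitudes at all scattering angles.

Mathieu {\it et al.}~\cite{Mathieu} joined low-energy partial waves to a Regge model and obtained the real parts from dispersion relations at fixed $t$. Their amplitudes are confined to the forward region, and they left the extraction of partial waves open. A Regge model for the backward peak does not by itself solve this problem. A dispersion integral samples the imaginary part at unphysical angles, and the partial wave series converges only inside the Lehmann ellipse~\cite{Lehmann}. At fixed $t$ this requires $-t\lesssim0.5$~GeV$^2$. The same restriction limits the Roy-Steiner equations~\cite{BS,Roy,HS}, which for $\pi N$ scattering are now written on hyperbolas. Their optimized range is $W\le1.38$~GeV~\cite{Ditsche,HRKM}. It contains the $\Delta(1232)$, but already the Roper resonance lies outside~\cite{HRKM24}. A recent dispersive study of higher energies uses the forward amplitudes, which do not separate resonances of different spin~\cite{PRR}.

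Here we extend the range to $W=1.98$~GeV, with the same double spectral boundaries as in Ref.~\cite{Ditsche}. We use conics that have one asymptote at fixed $t$ and one at fixed $u$. Such a curve meets each energy at two angles, which may be complex, and can therefore use the width of the Lehmann ellipse as well as its length. The idea of using conics is due to Auberson and Epele~\cite{AE}, who applied it to $\pi\pi$ scattering in variables symmetric in $s$, $t$ and $u$. That symmetry is absent here, and the long pseudophysical region of $\pi\pi\to N\bar N$ has to be controlled as well. Our results are analytical. We do not evaluate the new relations with data.

Section~\ref{sec:form} states the assumptions and derives the dispersion relations and the FESR's. In Sec.~\ref{sec:app} we construct conics on which all the partial wave series converge, and compare them with curves of lower and higher degree. The amplitudes and the partial wave equations are given in Sec.~\ref{sec:new}. Section~\ref{sec:sum} discusses earlier work and the remaining problems.

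\section{The Formalism}\label{sec:form}

\subsection{Kinematics}

We set the pion mass, $139.57$~MeV, to one. The nucleon mass then satisfies $45.19<M^2<45.20$. With $s=W^2$ we define
\be
x=s-M^2-1=2ME_{\rm lab},\qquad \bar x=u-M^2-1=-x-t,\qquad y=-x\bar x=x^2+xt .
\ee
The three cuts are $x\ge2M$, $\bar x\ge2M$ and $t\ge4$. The $s$-channel physical region is $x\ge2M$, $-w\le t\le0$, where
\be\label{eq:w}
w=4q^2=\frac{x^2-4M^2}{s}=s-2(M^2+1)+\frac{(M^2-1)^2}{s}
\ee
and $q$ is the center of mass momentum. For $x\ge2M$ the function $w(x)$ is increasing and convex, and $2M\le x-w<M^2+1$. The backward direction is $y=Y_0(t)$, with
\be\label{eq:Y0}
Y_0(t)=4M^2-(M^2+1)t,\qquad y-Y_0(t)=s(t+w).
\ee

We use the invariant amplitudes $A^{(\pm)}$, $B^{(\pm)}$ of Ref.~\cite{CGLN} and the partial wave normalization of Ref.~\cite{Mathieu}. With $E$ the nucleon energy and $z=1+2t/w$,
\begin{subequations}\label{eq:spw}
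\begin{gather}
\frac{A}{4\pi}=\frac{W+M}{E+M}f_1-\frac{W-M}{E-M}f_2,\qquad
\frac{B}{4\pi}=\frac{f_1}{E+M}+\frac{f_2}{E-M},\\
qf_1=\sum_{\ell\ge0}f_{\ell+}P'_{\ell+1}(z)-\sum_{\ell\ge2}f_{\ell-}P'_{\ell-1}(z),\qquad
qf_2=\sum_{\ell\ge1}(f_{\ell-}-f_{\ell+})P'_\ell(z).
\end{gather}
\end{subequations}
The inverse relation is $f_{\ell\pm}=\Pi_{\ell\pm}[A,B]$, where
\be\label{eq:proj}
\Pi_{\ell\pm}[A,B]=\frac{q}{16\pi W}\int_{-1}^1dz\,\Big\{(E+M)\big[A+(W-M)B\big]P_\ell+(E-M)\big[(W+M)B-A\big]P_{\ell\pm1}\Big\}.
\ee
The $t$-channel expansion is~\cite{FF}
\begin{subequations}\label{eq:tpw}
\begin{align}
A&=-\frac{4\pi}{p_t^2}\sum_J(2J+1)(p_tq_t)^J\Big[P_J(z_t)f^J_+-\frac{Mz_tP'_J(z_t)}{\sqrt{J(J+1)}}f^J_-\Big],\\
B&=4\pi\sum_J\frac{2J+1}{\sqrt{J(J+1)}}(p_tq_t)^{J-1}P'_J(z_t)f^J_- .
\end{align}
\end{subequations}
Here $p_t^2=t/4-M^2$, $q_t^2=t/4-1$ and $z_t=(s-u)/(4p_tq_t)$. The spin $J$ is even for the $(+)$ amplitudes and odd for the $(-)$ amplitudes, and $f^J_-$ occurs only for $J\ge1$.

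We write $F$ for any of the four amplitudes
\be
A^{(+)},\qquad \frac{A^{(-)}}{s-u},\qquad \frac{B^{(+)}}{s-u},\qquad B^{(-)} .
\ee
They are even under $s\leftrightarrow u$ and are therefore functions of $y$ and $t$. In the same order, their nucleon pole terms are
\be
F_B=0,\qquad0,\qquad\frac{g^2}{(M^2-s)(M^2-u)},\qquad\frac{g^2}{M^2-s}+\frac{g^2}{M^2-u}.
\ee
The absorptive parts in the $s$ and $t$ channels are denoted $\im_sF(x,t)$ and $\im_tF(y,t)$, also when they are continued to unphysical angles.

\subsection{Analyticity and Lehmann Ellipses}\label{sec:ass}

We make two assumptions.

(i) The amplitudes satisfy the Mandelstam representation~\cite{Mandelstam} with finitely many subtractions, and their absorptive parts have the usual H\"older continuity. The $su$ double spectral function vanishes unless $x,\bar x\ge2M$. The $st$ double spectral function vanishes unless $x\ge2M$ and $t\ge\min(T_{\rm I},T_{\rm II})$, and the $ut$ one follows by crossing. The standard boundaries~\cite{FF,Ditsche}, given for example in Eq.~(2.1) of Ref.~\cite{Cao}, read in our variables
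\be\label{eq:TI}
T_{\rm I}(x)=\frac{4(x-1)^2}{(x-3)^2-16M^2},\qquad T_{\rm II}(x)=\frac{16(x+2)^2}{x^2-4M^2},
\ee
with $T_{\rm I}=\infty$ for $x\le3+4M$. They decrease to $4$ and $16$, respectively.

(ii) For some $\epsilon>0$ and $|s|\to\infty$,
\be\label{eq:regge}
F=O(|s|^{2-\epsilon})\ \text{ for $t$ near }[-36,0],\qquad F=O(|s|^{-\epsilon})\ \text{ for $u$ near }[-79,0],
\ee
uniformly in complex neighborhoods of these intervals. In Regge theory the first bound requires meson and Pomeron trajectories below $2$, and the second requires baryon trajectories below $1/2$. The fitted trajectories satisfy both conditions~\cite{Mathieu,Huang}. The second bound is the kind used for unsubtracted hyperbolic relations~\cite{HS}.

A Legendre series converges, uniformly on compact sets, inside any ellipse with foci $z=\pm1$ in which its sum is analytic. Let
\be
T(x)=\min\{T_{\rm I}(x),T_{\rm II}(x),4M\}.
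\ee
By (i), $\im_sF$ can be singular only for $t\ge T$ or $t\le-x-2M$, and $-x-2M\le-w-4M\le-w-T$. Its partial wave series therefore converges inside the ellipse $\mathcal E_s(x)$ with foci $t=0,-w$ and vertices $t=T,-w-T$. The semi-axes are $T+w/2$ and $\sqrt{T(T+w)}$.

For $t>4$ define $x_b(t)>2M$ by $\min(T_{\rm I},T_{\rm II})=t$ at $x=x_b$. In the variable $v=(s-u)/2$, for which $v^2=y+t^2/4$, the nearest singularities of $\im_tF$ are at $\pm V$, with $V=x_b+t/2$. The foci are at $\pm v_0$, with $v_0^2=4p_t^2q_t^2=Y_0+t^2/4<V^2$. For either sign of $v_0^2$ the ellipse $\mathcal E_t(t)$ has real semi-axis $V$ and imaginary semi-axis $\sqrt{V^2-v_0^2}$. A real value of $y$ thus lies inside it if and only if
\be\label{eq:Et}
Y_0(t)-(x_b+t/2)^2<y<x_b^2+x_bt .
\ee

We call a curve in the complex $(x,t)$ space {\it admissible} if each of its points on one of the three cuts lies inside the ellipse of that channel. For a curve defined in terms of $y$ and $t$, the $u$-channel condition is the same as the $s$-channel one.

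\subsection{Dispersion Relations and Finite Energy Sum Rules}\label{sec:dr}

Consider an admissible conic $Q=0$, where
\be\label{eq:Q}
Q=(t+b)(y+\gamma t-c)+k .
\ee
The parameters are real, with $0\le b\le36$ and $M^2+1\le\gamma\le125$. For $k=0$ the conic splits into the line $t=-b$ and the hyperbola $y+\gamma t=c$. The latter is the curve $(s-u_\infty)(u-u_\infty)=\text{const}$ of Hite and Steiner~\cite{HS}, with $u_\infty=M^2+1-\gamma\in[-79,0]$.

Suppose first that $k\ne0$. We parametrize the conic by the momentum transfer $\tau$ and define
\be
Y(\tau)=c-\gamma\tau-\frac{k}{\tau+b},\qquad \Phi(\tau)=(F-F_B)\big(Y(\tau),\tau\big).
\ee
At a given energy $x'$ the polynomial $Q$ is quadratic in $\tau$,
\be\label{eq:nodes}
Q(x',\tau)=(x'+\gamma)(\tau-t_1)(\tau-t_2).
\ee
We call $t_1(x')$ and $t_2(x')$ the nodes. They are real or complex conjugate. For large $x'$ one has $t_1+b\simeq-k/x'^2$ and $t_2=\gamma-x'+O(1/x')$. The point $\tau=-b$ is thus the forward Regge limit, and $\tau=\infty$ is the backward Regge limit at $u=u_\infty$.

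The function $\Phi$ is analytic except at $\tau=-b$, on the cut $\tau\ge4$, and on the arcs traced by the nodes for $x'\ge2M$. Different energies give different nodes, since a common node would satisfy $\tau=-x'-x''$ and lie outside $\mathcal E_s(x')$. Apart from the finitely many points where $t_1=t_2$, the energy is a local coordinate on the conic. If we orient the arcs by increasing $x'$, the value of $\Phi$ on the left minus the value on the right is therefore $2i\im_sF(x',t_i)$. An arc may run along the cut $\tau\ge4$, but only outside the double spectral region. There $F$ is locally the sum of a function with only the $s$ cut and a function with only the $t$ cut, so the two contributions add.

Differentiating $Q(x',t_i)=0$ gives, with $j\ne i$,
\be\label{eq:jac}
\im_sF(x',t_i)\,\frac{dt_i}{dx'}=-\frac{(t_i+b)\,h(t_i)}{(x'+\gamma)(t_i-t_j)},\qquad h(\tau)\equiv(2x'+\tau)\im_sF(x',\tau).
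\ee
For a large cutoff $\Lambda$, let $C_i$ be the counterclockwise circle with center $-b$ through $t_i(\Lambda)$. Let $t_\Lambda$ be the point where $C_2$ meets the positive axis. Cauchy's theorem between the two circles gives, for every integer $n$,
\begin{multline}\label{eq:fesr}
\int_4^{t_\Lambda}dt'\,(t'+b)^n\im_tF\big(Y(t'),t'\big)
-\int_{2M}^\Lambda dx'\,\frac{(t_1+b)^{n+1}h(t_1)-(t_2+b)^{n+1}h(t_2)}{(x'+\gamma)(t_1-t_2)}\\
=\frac1{2i}\Big(\oint_{C_1}-\oint_{C_2}\Big)d\tau\,(\tau+b)^n\,\Phi(\tau).
\end{multline}
These are the FESR's on the conic. The left hand side is given by convergent partial wave series. The right hand side involves only high energies, where one can insert the $t$-channel Regge exchanges on $C_1$ and the baryon exchanges on $C_2$.

To obtain the dispersion relation we replace the weight by $1/(\tau-t)$ and let $\Lambda\to\infty$. On $C_1$ we have $|s|\sim|\tau+b|^{-1/2}$, so $\Phi=O(|\tau+b|^{-1+\epsilon/2})$ and this circle drops out. On $C_2$ we have $F\to0$. The pole term also vanishes there, except for $B^{(-)}$, where it tends to $g^2/(\gamma-1)$. We therefore set $N=F_B-g^2/(\gamma-1)$ for $B^{(-)}$ and $N=F_B$ otherwise. For a point $(x,t)$ of the conic the result is
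\be\label{eq:DR}
F=N+\frac1\pi\int_4^\infty dt'\,\frac{\im_tF\big(Y(t'),t'\big)}{t'-t}+\frac1\pi\int_{2M}^\infty dx'\,\mathcal K[h],
\ee
with
\be\label{eq:K1}
\mathcal K[h]=\sum_{i=1}^2\frac{(t_i+b)\,h(t_i)}{(x'+\gamma)(t_i-t_j)(t-t_i)} .
\ee

The kernel has a simpler form. Let $r(\tau)=r_0+r_1\tau$ be the linear function that interpolates $h$ at the nodes. Its coefficients are real. When $h$ is a polynomial, $r$ is the remainder of its division by $Q(x',\tau)$. We replace $h(t_i)$ by $r(t_i)$ in Eq.~\eqref{eq:K1} and sum the partial fractions, which gives $r(t)(t+b)/Q(x',t)-r_1/(x'+\gamma)$. Since $Q(x,t)=0$, we also have $Q(x',t)=(t+b)(x'-x)(x'-\bar x)$. Hence
\be\label{eq:K}
\mathcal K[h]=\frac{r_0+r_1t}{(x'-x)(x'-\bar x)}-\frac{r_1}{x'+\gamma}.
\ee
This expression is regular at $t_1=t_2$. Physical amplitudes are obtained with $x\to x+i0$. At $x'=x$ the point $t$ is itself a node, so the pole reproduces $\im_sF(x,t)$.

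Equations~\eqref{eq:DR} and \eqref{eq:K} also hold for $k=0$, where the nodes are $-b$ and $t_h=(c-x'^2)/(x'+\gamma)$. If $(x,t)$ is on the hyperbola, then $(x'-x)(x'-\bar x)=(x'+\gamma)(t-t_h)$ and
\be
\mathcal K[h]=\frac{h(t_h)}{(x'-x)(x'-\bar x)} .
\ee
This is the Hite-Steiner relation, which follows from the argument above with a single arc. If instead $t=-b$, let $y_\times=c+\gamma b$ be the point where the line meets the hyperbola. Using $(x'+\gamma)(t_h+b)=-(x'^2-bx'-y_\times)$ we find
\be\label{eq:Kline}
\mathcal K[h]=h(-b)\Big[\frac1{x'^2-bx'-y}-\frac1{x'^2-bx'-y_\times}\Big]+\frac{h(t_h)}{x'^2-bx'-y_\times}.
\ee
Equation~\eqref{eq:DR} is then the sum of the fixed-$t$ relation for $F(y,-b)-F(y_\times,-b)$ and the Hite-Steiner relation for $F(y_\times,-b)$.

Finally we need a bound at large $x'$ that is uniform for bounded $x$, $t$ and conic parameters. By Eq.~\eqref{eq:regge}, the term $i=2$ in Eq.~\eqref{eq:K1} is $O(x'^{-1-\epsilon})$. For $i=1$, let $\chi$ and $\chi'$ be the values of $y+\gamma t-c$ at $(x,t)$ and at $(x',t_1)$. From $(t+b)\chi=(t_1+b)\chi'=-k$ we get
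\be
\frac{t_1+b}{t-t_1}=\frac{\chi}{\chi'-\chi}=O(x'^{-2}),
\ee
however small $k$ is. This term is thus also $O(x'^{-1-\epsilon})$, and so is Eq.~\eqref{eq:Kline}. The $t$-channel integrand is $O(t'^{-1-\epsilon})$. In particular, the Pomeron requires no subtraction constant.

\section{Application to $\pi N$ Scattering}\label{sec:app}

We use the two conics
\begin{align}
Q_0&=t\,\big(y-Y_0(t)\big)=st(t+w),\\
Q_1&=(t+36)(y+125t-4800)+80000\nonumber\\
&=(x+125)\,t^2+(x^2+36x-300)\,t+36x^2-92800 .\label{eq:Q1}
\end{align}
The first is the boundary of the physical regions. It passes through the foci of the ellipses and is admissible. We now prove that $Q_1$ is admissible, and then that all the conics between $Q_0$ and $Q_1$ are. Decimal coefficients in the polynomial identities below are exact.

\subsection{The Outer Conic}\label{sec:outer}

The sum of the nodes of $Q_1$ is $-S$, and its discriminant is $\Delta$, where
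\be
S(x)=x-89+\frac{10825}{x+125},\qquad \Delta(x)=(x^2-36x-9300)^2-320000\,(x+125).
\ee
The function $S$ is increasing and convex. For $2M\le x\le61$ we have $\Delta\ge7775^2-320000\cdot186>0$. Also
\be\label{eq:disc}
\Delta(156)=9420^2-320000\cdot281<0,\qquad\Delta(157)=9697^2-320000\cdot282>0,
\ee
and the ratio of the two terms of $\Delta$ increases beyond $x=157$. Complex nodes therefore occur only for $61<x<157$.

\subsubsection{Bounds on the ellipses}

Let $\eta=x-39$ and $L(x)=10-0.75\eta$. We first show that
\be\label{eq:L}
T_{\rm I}>L,\qquad T_{\rm II}>L .
\ee
Since $16M^2>723$,
\be\label{eq:TIb}
T_{\rm I}-4>\frac{16x+2860}{x^2-6x-714}\qquad(x>3+4M).
\ee
The first inequality then follows from
\[
16x+2860-(L-4)(x^2-6x-714)=46+13.75\eta+48\eta^2+0.75\eta^3,
\]
which for $\eta>-10$ is at least $46+13.75\eta+40\eta^2>0$. The second is clear for $x\ge31$, where $L\le16$. For $x<31$ it follows from $4M^2>180$ and
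\[
16(x+2)^2-L\,(x^2-180)=0.75(x-22)^2(x+13)+2410-5x>0 .
\]

Inserting $s/4+(M^2-1)^2/s\ge M^2-1$ in Eq.~\eqref{eq:w} gives $w>0.75x-13.55$. With Eq.~\eqref{eq:L} and $4M>26.8$, this proves the first of the bounds
\be\label{eq:left}
T+w>25.7\quad(x\ge2M),\qquad T+w>26.5\quad(2M\le x\le34).
\ee
For the second we split the range at $x=24$ and $30$, and use that $T$ decreases and $w$ increases:
\[
T(24)=4M>26.8,\qquad T(30)+w(24)>22.7+5.6,\qquad T(34)+w(30)>18+9 .
\]

For $x\ge61$ we also have
\be\label{eq:wS}
w>0.9x-23,\qquad S<w .
\ee
The first inequality holds because $x^2-180.8-(x+46.2)(0.9x-23)=0.1x^2-18.58x+881.8$ has no real zero. The convex function $S$ lies below $0.9x-23$ at $x=61$ and at $x=157$, since $S(61)<30.3$ and $S(157)<106.4$. It therefore lies below that line in between. For $x\ge157$ we have $S<x-50<w$.

\subsubsection{Real nodes}

For $t\ge0$ and $x\ge13$, $Q_1$ increases with both $x$ and $t$. Since $Q_1(46,4)=0$ and $T>4$, we have $Q_1(x,T)>0$ for $x\ge46$. For $x\le46$, that is $\eta\le7$,
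\[
Q_1(x,L)=4606-380.75\eta+37.75\eta^2-0.1875\eta^3\ge4606-380.75\eta+36\eta^2>0,
\]
and $Q_1(x,4M)>Q_1(13,26)=15334$. Since $T\ge\min(L,4M)$, we conclude that
\be\label{eq:right}
Q_1(x,t)>0\qquad\text{for }x\ge2M,\ t\ge T(x).
\ee

We turn to the left vertex. For $x\le61$ the minimum of $Q_1$ in $t$ is at $-S/2>-16$. Moreover
\begin{align*}
Q_1(x,-26.5)&=9.5\,x(x-26.5)+2931.25>0&&\text{for all }x,\\
Q_1(x,-25.7)&=10.3\,x(x-25.7)-2528.75>0&&\text{for }x\ge34 .
\end{align*}
By Eq.~\eqref{eq:left} both nodes lie to the right of $-w-T$.

For $x\ge61$ we use the value of $Q_1$ in the backward direction,
\be\label{eq:back}
Q_1\big|_{y=Y_0(t)}=80000-(t+36)\big[4800-4M^2-(124-M^2)t\big]>0\qquad(t\le-25).
\ee
The inequality is obvious for $t\le-36$. On $[-36,-25]$ the subtracted product increases with $t$, and at $t=-25$ it is less than $11\cdot6600$. For $x\ge61$ we have $w>25$, so $Q_1(x,-w)>0$. The minimum lies at $-S/2>-w$. Real nodes are therefore to the right of $-w$.

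\subsubsection{Complex nodes}

Put $\xi=x-100$, so that $-39<\xi<57$. In this range $T=T_{\rm I}$. Equation~\eqref{eq:TIb} and
\[
16x+2860-(0.5-0.01\xi)(x^2-6x-714)=117+5.86\xi+1.44\xi^2+0.01\xi^3\ge117+5.86\xi+\xi^2>0
\]
give $T>4.5-0.01\xi$. By Eq.~\eqref{eq:wS}, $w>67+0.9\xi$. The semi-minor axis thus obeys
\be\label{eq:minor}
\tfrac{63}{64}\,T(T+w)>\tfrac{63}{64}\,(321.75+3.29\xi-0.0089\xi^2)>316+3.24\xi-0.01\xi^2 .
\ee

The real part of the nodes differs from the center of the ellipse by $(w-S)/2>0$. This is less than one eighth of the semi-major axis if $7w<8S+2T$. The inequality of the arithmetic and geometric means gives $0.2(x+125)+10825/(x+125)>93$, that is $S>0.8x-21$. Hence $8S+2T>6.38x-157$. The convex function $7w$ lies below this line at both ends of the range, because $w(61)<33.1$ and $w(157)<120.5$. It therefore does so throughout.

It remains to show that $(\im t_i)^2=-\Delta/[4(x+125)^2]$ is less than the right hand side of Eq.~\eqref{eq:minor}. For $\xi>-39$,
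\begin{align*}
\Delta+4(x+125)^2(316+3.24\xi-0.01\xi^2)&=400000-46300\xi+26167\xi^2+322.96\xi^3+0.96\xi^4\\
&\ge400000-46300\xi+13500\xi^2>0 .
\end{align*}
The two terms in the equation of the ellipse are thus less than $1/64$ and $63/64$, and the nodes are inside $\mathcal E_s(x)$.

\subsubsection{The $t$ channel}

On $Q_1=0$ we have $y=Y_1(t)=4800-125t-80000/(t+36)$. The upper bound in Eq.~\eqref{eq:Et} is equivalent to $Q_1(x_b,t)>0$, which is a case of Eq.~\eqref{eq:right}. Since $x_b>2M$, the lower bound holds if $Y_1+t^2/4+(M+1)^2t>0$. Now $(M+1)^2>59.6$, and
\begin{align*}
4(t+36)\big(Y_1+t^2/4+59.6t\big)&=t^3-225.6t^2+9782.4t+371200\\
&=(t-124)^2(t+22.4)+26777.6-38.4t .
\end{align*}
The first form is positive for $t\ge226$ and the second for $4\le t\le226$. This completes the proof that $Q_1$ is admissible.

\subsection{The Intermediate Conics}\label{sec:pencil}

For $0\le\lambda\le1$ let
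\be
Q_\lambda=(1-\lambda)Q_0+\lambda Q_1 .
\ee
This has the form of Eq.~\eqref{eq:Q}, with $b=36\lambda$ and $\gamma=(1-\lambda)(M^2+1)+125\lambda$. The constants $c$ and $k$ follow on dividing by $t+b$. For $t\ge4$ the solution of $Q_\lambda=0$ is a weighted mean of $Y_0(t)$ and $Y_1(t)$, so it satisfies Eq.~\eqref{eq:Et}.

In the $s$ channel we fix $x$ and put $d=w/2$, $a=T+d$ and $\zeta=t+d$. The interior of $\mathcal E_s(x)$ is
\be\label{eq:ell}
|\zeta|^2+d^2-\frac{d^2}{a^2}(\re\zeta)^2<a^2 .
\ee
Up to positive factors, $Q_0=\zeta^2-d^2$ and $Q_1=\zeta^2-2m\zeta+p$, with $|m|<a$. Then $Q_\lambda$ is proportional to
\[
\zeta^2-2\kappa m\zeta+\kappa(p+d^2)-d^2
\]
for some $\kappa\in[0,1]$. Both $Q_0$ and $Q_1$ are positive for real $|\zeta|\ge a$, so real nodes of $Q_\lambda$ are inside the ellipse. For complex nodes, Eq.~\eqref{eq:ell} becomes
\be
\varphi(\kappa)\equiv\kappa(p+d^2)-\kappa^2\frac{m^2d^2}{a^2}<a^2 .
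\ee
If $p+d^2\le2m^2d^2/a^2$, then $\varphi\le(2\kappa-\kappa^2)m^2d^2/a^2\le d^2<a^2$. Otherwise $\varphi$ increases on $[0,1]$ and it suffices to bound $\varphi(1)$. If the nodes of $Q_1$ are complex, $\varphi(1)<a^2$ was proved above. If they are real, then $p\le m^2$ and $\varphi(1)\le m^2(1-d^2/a^2)+d^2<a^2$. Every $Q_\lambda$ is therefore admissible.

\subsection{High Energy Region}\label{sec:high}

For $x\ge157$, that is $E_{\rm lab}\ge1.63$~GeV, both $Q_0$ and $Q_1$ are non-negative at $t=0$ and at $t=-w$. Both are negative at $t=-50$, since
\[
Q_1(x,-50)=234700-14x(x-50)<0 .
\]
The nodes of $Q_\lambda$ thus satisfy $-w\le t_2<-50<t_1\le0$. We also have $t_2<125-x$. For $x\le175$ this follows from $t_2<-50$. For $x>175$ it holds because $Q_0$ and $Q_1$ are negative at $t=125-x$, where $Q_1=80000-10825(x-161)$.

Above $1.63$~GeV the $s$-channel input is therefore needed only at physical points, with $-t<0.98$~GeV$^2$ or $-u<1.54$~GeV$^2$. These are the forward and backward peaks, for which Regge parametrizations exist~\cite{Mathieu,Huang}.

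\subsection{Comparison with Other Curves}\label{sec:comp}

\subsubsection{Lines and hyperbolas}

One could try to improve on the Roy-Steiner equations by choosing a different fixed-$t$ line or real hyperbola for each physical point. Consider the points with $t=-26$. The line through them is not admissible, because $T(39)+w(39)<10.1+15.8$.

An admissible hyperbola $y+\gamma t=c$ must have $\gamma>-2M$, so that its node stays finite on the cut. The condition $t_h(39)<T(39)<10.1$ gives $c<1915+10.1\gamma$. Since $T_{\rm II}(15)<110$, we have $x_b(110)<15$, and Eq.~\eqref{eq:Et} at $t=110$ gives $110\gamma<c+9802$. Together these imply $\gamma<117.3$ and $c<3100$. At $t=-26$ we then have $x(x-26)=c+26\gamma<6150$, or $x<92.5$. No combination of these lines and hyperbolas covers all angles above $W=1.65$~GeV.

\subsubsection{Curves of arbitrary degree}

Curves of higher degree may reach further than conics, but they cannot remove the limit.

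{\it There is a constant $X$ such that no admissible curve $P(x,t)=0$, with $P$ a polynomial of any degree, passes through a point $x=R$, $t=-R/2$ with $R>X$.}

For large $R$ these points are physical, with a scattering angle close to $90^\circ$.

The proof uses Bernstein's theorem on separately analytic functions~\cite{Siciak}. For a segment $I$, let $\mathcal D(I,\rho)$ be the interior of the ellipse with foci at the ends of $I$ whose semi-axes add up to $\rho$ times the half-length of $I$. Suppose that a function is analytic in a neighborhood of the cross
\be\label{eq:cross}
\big[I_1\times\mathcal D(I_2,\rho_2)\big]\cup\big[\mathcal D(I_1,\rho_1)\times I_2\big].
\ee
The theorem states that its restriction to $I_1\times I_2$ extends analytically to
\be\label{eq:hull}
\mathcal D(I_1,\rho_1^{\theta})\times\mathcal D(I_2,\rho_2^{1-\theta})
\ee
for every $0<\theta<1$. Applying this to a reciprocal, we see that an entire function without zeros on the cross has none in the domain~\eqref{eq:hull}.

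Write $(x,t,\bar x)=R\,(e_1,e_2,e_3)$, so that $e_1+e_2+e_3=0$. For $i\ne j$ let
\be
U_{ij}=\big\{e_ie_j\ne0,\ |\arg e_i|+|\arg e_j|<\pi\big\},\qquad U=U_{12}\cup U_{13}\cup U_{23}.
\ee
We first show that, on any compact subset of $U$, no admissible $P$ has a zero once $R$ exceeds a bound that depends only on the subset. It is enough to treat a neighborhood of one point of $U_{ij}$. Choose a small $\delta>0$ and $\theta\in(0,1)$ such that, at this point, $|\arg e_i|<\theta(\pi-\delta)$ and $|\arg e_j|<(1-\theta)(\pi-\delta)$. We regard $P$ as an entire function of $\log e_i$ and $\log e_j$, and take
\[
I_1=I_2=[-H,H],\qquad\rho_1=\rho_2=\exp\beta,\qquad H\sinh\beta=\pi-\delta .
\]
As $H\to\infty$, the semi-minor axes in Eq.~\eqref{eq:hull} tend to $\theta(\pi-\delta)$ and $(1-\theta)(\pi-\delta)$, and the semi-major axes diverge. We fix $H$ so large that this domain contains the chosen point.

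On one arm of the cross, $e_i$ lies in a fixed compact interval of the positive axis, and $e_j$ stays a fixed distance away from $(-\infty,0]$. By Sec.~\ref{sec:ass}, the Lehmann ellipse of channel $i$, drawn in the $e_j$ plane, lies within $O(R^{-1/2})$ of the segment $[-e_i,0]$. For large $R$ this arm is thus on the cut and outside the ellipse, and an admissible $P$ cannot vanish on it. The same holds for the other arm. Bernstein's theorem then gives the required neighborhood.

In the second step we put
\[
e_1=\exp\omega,\qquad e_2=-\tfrac12(1-Z)\exp\omega,\qquad e_3=-\tfrac12(1+Z)\exp\omega .
\]
If $Z$ is not real, the three numbers $e_i$ are not collinear. Since their sum vanishes, their rays divide the plane into three sectors of opening less than $\pi$. One of the closed sectors contains the positive axis, so the point is in $U$ for every $\omega$. If $\im\omega=\pi$ and $|Z|<1$, then $e_2$ and $e_3$ have positive real parts and the point is in $U_{23}$.

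Now take, in the variables $(\omega,Z)$,
\[
I_1=[i\pi-1,i\pi+1],\quad\rho_1=7^{10},\qquad I_2=[i/4,i/2],\quad\rho_2=9,\qquad\theta=\tfrac1{10}.
\]
We have $|Z|<0.95$ on $\mathcal D(I_2,9)$, so the closure of this cross is mapped to a compact subset of $U$. For $R$ larger than some $X$, no admissible $P$ vanishes on it. The point $\omega=Z=0$ lies in the domain~\eqref{eq:hull}, because $\pi+\sqrt{\pi^2+1}<7$ and $3+\sqrt8<9^{9/10}$. Hence $P(R,-R/2)\ne0$, as claimed.

\section{The New Amplitudes}\label{sec:new}

We assign a conic to a physical point $(x,t)$ as follows.
\begin{itemize}
\item For $t\ge-25$ we take $b=-t$, $\gamma=M^2+1$, $c=4M^2$ and $k=0$. This is the fixed-$t$ line together with the backward direction. Its nodes are $-b$ and $-w$, and it is admissible by Eq.~\eqref{eq:left}.
\item For $t<-25$ we take $Q_\lambda$, with
\be\label{eq:lambda}
\lambda=\frac{Q_0(x,t)}{Q_0(x,t)-Q_1(x,t)} .
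\ee
\end{itemize}
Since $Q_0\le0$ in the physical region, Eq.~\eqref{eq:lambda} gives $0\le\lambda<1$ wherever $Q_1>0$.

For $-36\le t<-25$, $Q_1$ is a non-decreasing function of $y$, and physical points have $y\ge Y_0(t)$. Equation~\eqref{eq:back} then shows that $Q_1>0$ at every energy. For $t<-36$, $Q_1$ decreases with $y$, and $y$ increases with $x$ in the physical region. If $x\le156$ we therefore have $Q_1(x,t)\ge Q_1(156,t)$, which is positive by Eq.~\eqref{eq:disc}. The value $x=156$ corresponds to $W=1.984$~GeV, or $E_{\rm lab}\simeq1.62$~GeV. This establishes our main result.

{\it Under assumptions (i) and (ii), Eqs.~\eqref{eq:DR} and \eqref{eq:K} give the four $\pi N$ amplitudes at all physical angles for $W\le1.98$~GeV, and for $-t\le0.70$~GeV$^2$ at every physical energy. They contain no subtraction constants, and every absorptive part in them is given by a convergent partial wave series.}

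We can now project onto partial waves. Let $\mathcal A_j(x',\tau)$ and $\mathcal B_j(x',\tau)$ be the coefficients of the wave $f_j$, $j=\ell'\pm$, in $A$ and $B$, as given by Eq.~\eqref{eq:spw}. They are polynomials in $\tau$. Similarly, let $\mathcal A^J_\pm$ and $\mathcal B^J_\pm$ be the coefficients of $f^J_\pm$ in Eq.~\eqref{eq:tpw}, divided by $s-u$ in the case of $A^{(-)}$ and $B^{(+)}$. They are polynomials in $y$, which we evaluate at $(Y(t'),t')$. For $i=\ell\pm$ we define
\begin{subequations}\label{eq:kernels}
\begin{align}
K^{(+)}_{ij}&=\Pi_i\Big[\mathcal K[(2x'+\tau)\mathcal A_j],\,(s-u)\,\mathcal K[\mathcal B_j]\Big],&
G^{(+)}_{iJ\pm}&=\Pi_i\Big[\frac{\mathcal A^J_\pm}{t'-t},\,\frac{(s-u)\,\mathcal B^J_\pm}{t'-t}\Big],\\
K^{(-)}_{ij}&=\Pi_i\Big[(s-u)\,\mathcal K[\mathcal A_j],\,\mathcal K[(2x'+\tau)\mathcal B_j]\Big],&
G^{(-)}_{iJ\pm}&=\Pi_i\Big[\frac{(s-u)\,\mathcal A^J_\pm}{t'-t},\,\frac{\mathcal B^J_\pm}{t'-t}\Big].
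\end{align}
\end{subequations}
At each angle in the projection we use the conic assigned above. Each kernel is a single integral of a piecewise rational function of $z$.

The conics form a compact family. At fixed $x'$ their nodes therefore fill a compact subset of $\mathcal E_s(x')$. The coefficients $r_0$ and $r_1$ are Cauchy integrals of $h$ over a fixed contour that surrounds this subset inside the ellipse. For example,
\[
r_1=\frac1{2\pi i}\oint\frac{h(\tau)\,d\tau}{(\tau-t_1)(\tau-t_2)} .
\]
Their partial wave series thus converge uniformly in $z$ and can be projected term by term. The $t$-channel series converges uniformly in $z$ at fixed $t'$ by the same compactness. The uniform bounds at the end of Sec.~\ref{sec:dr} allow us to exchange the projection with the dispersion integrals. For $I=\pm$, all $i=\ell\pm$ and $W\le1.98$~GeV we obtain
\be\label{eq:PWE}
f^{(I)}_i(x)=N^{(I)}_i(x)+\frac1\pi\int_{2M}^\infty dx'\sum_jK^{(I)}_{ij}(x,x')\im f^{(I)}_j(x')
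+\frac1\pi\int_4^\infty dt'\sum_{J,\pm}G^{(I)}_{iJ\pm}(x,t')\im f^J_\pm(t').
\ee
Here $N^{(I)}_i$ is the projection of the terms $N$, with the factors $s-u$ restored.

At $x'=x$ we have $r(t)=h(t)$ for each wave separately, and $x'-\bar x=s-u$. The singular part of $K^{(I)}_{ij}$ is therefore $\delta_{ij}/(x'-x-i0)$, and the real parts follow by taking the principal value. Equation~\eqref{eq:PWE} has the same structure as the $s$-channel Roy-Steiner equations.

The matching procedure of Ref.~\cite{Mathieu} now extends to all angles. One takes $\im_sF$ from a partial wave analysis at low energies and from Regge models at high energies. By Sec.~\ref{sec:high}, the Regge models are evaluated only at physical points if the transition lies above $E_{\rm lab}=1.63$~GeV. The low $t$-channel waves can be taken from the Roy-Steiner solution~\cite{HRKM}. Equation~\eqref{eq:PWE} then returns the real part of each partial wave, and Eq.~\eqref{eq:fesr} tests the matching. The two prescriptions must also agree at $t=-25$, which is a further constraint on the input.

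\section{Summary and Future Directions}\label{sec:sum}

Partial wave equations for $\pi N$ scattering were first derived at fixed $t$~\cite{BS} and later on hyperbolas~\cite{HS}, where FESR's have also been written~\cite{hypFESR}. A review is given in Ref.~\cite{Hohler}. Fixing the subtraction function of a fixed-$t$ relation by a hyperbolic one, as in Eq.~\eqref{eq:Kline}, is familiar from $\pi K$ scattering~\cite{BDM}. For $\pi\pi$ scattering, the range of the Roy equations was enlarged with straight lines~\cite{MRW} and with conics~\cite{AE} in fully symmetric variables. Equations for all energies were considered in Refs.~\cite{AC,EGGZ}. Those of Ref.~\cite{EGGZ} apply to identical scalars and need the amplitude at complex energies as input, so they do not conflict with Sec.~\ref{sec:comp}.

We have shown that conics raise the range of the $\pi N$ partial wave equations from $1.38$ to $1.98$~GeV, with absorptive parts at real energies and the $\pi NN$ coupling as the only input. The new range contains the masses of the $N(1440)$, the second and third resonance regions, and the $\Delta(1950)$. It reaches the start of the transition to Regge behavior, which Ref.~\cite{Mathieu} places at $E_{\rm lab}\simeq1.6$~GeV. Lines and real hyperbolas cannot go beyond $1.65$~GeV. Curves of arbitrary degree also have a finite limit, whose value we have not determined. The proof of that limit uses only the narrowing of the Lehmann ellipses, so it applies to $\pi\pi$ and $\pi K$ scattering as well.

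We have proved that the equations are valid, but their accuracy with present data remains to be studied. The outer conic passes close to the boundaries of the ellipses, so the series may converge slowly near $1.98$~GeV. The $t$-channel waves above about $1$~GeV are also poorly known. Their weight can be reduced by a subtraction at the point $t=0$, $36x^2=92800$, which is common to all $Q_\lambda$. The subtraction constants are then the forward amplitudes at $W=1.37$~GeV. The next steps are to impose Eq.~\eqref{eq:PWE} in a fit to data and to determine its domain of validity at complex energies.

\end{document}
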